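\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbf E}
\newcommand{\F}{\mathcal F}

\begin{document}

\title{Killer Geometries and the Exact Finite Size Law\\ in Competing Species Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the cellular automaton of Galam, Chopard and Droz, in which a fitter minority and an established majority diffuse on a lattice and fight in groups of four with frequency $k$. Simulations suggested that rare ``killer geometries'' let the minority win from a density decaying like $L^{-0.54}$ with the system size. We prove that in dimension $d=1,2$, whenever a killer geometry exists, the winning probability obeys an exact Poisson law and the critical density is asymptotic to a constant times $L^{-d/2}$. We prove that killer geometries exist for every positive bias, both when $k$ is small and when $k$ is close to one. For small $k$ the mean-field threshold holds until $\log L$ is of order $k^{-d/2}$, and the critical cluster on the line has a size of order $k^{-1/2}$. In the plane, fighting at every encounter destroys all killer geometries. Existence at intermediate $k$ remains open, and is reduced to a finite criterion.
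\end{abstract}

PACS numbers: 87.23.Kg, 05.50.+q, 64.60.-i

\section{Introduction}

A minority with a real advantage may still lose, because most of its members meet the majority alone. Its fate then depends on the few places where they happen to be together. Galam, Chopard and Droz modelled this by a cellular automaton with local majority fights and biased ties \cite{gcd98,cdg,gcd}. From simulations they conjectured that, for every fight frequency $k>0$, the fitter species wins from any positive density in an infinite system. On a ring of size $L$ they fitted the critical density by $L^{-0.54}$, and the size $r$ of a critical cluster by $k=r^{-1.8}$.

Here we prove their conjecture at low and at high fight frequency, on the line and in the plane (Theorem~\ref{exist}). The two fitted exponents are replaced by the exact values $1/2$ and $2$. We also obtain the whole probabilistic phase diagram of a large system (Theorem~\ref{poisson}) and the size at which mean-field theory breaks down (Theorem~\ref{small}). The finite size law holds at every parameter value for which a killer geometry exists. We do not prove existence for intermediate $k$.

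To our knowledge, nothing had been proved about this automaton for $0<k<1$. For $k=1$ and full bias, the planar model is a biased majority rule whose critical density decays only as a power of $\log L$ \cite{schonmann,gz}. A related model without diffusion is treated in \cite{ln}. For small $k$ we follow the passage from rapid stirring to a reaction-diffusion equation, developed for continuous-time systems in \cite{dfl,dn,cdp}, with large deviations in \cite{jlv}. Those theorems do not cover the present rule, and we prove the estimates that we need. The question of the critical cluster size under rapid stirring was recently raised for other models in \cite{durrett}.

\section{The Model}

Each site of $\Z^d$, or of the torus of side $L$, has four slots, each holding an individual of species $A$ or $B$. Every slot points to a neighbouring site. There is one slot per direction if $d=2$, and two if $d=1$. At each time step, independently at every site:
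\begin{itemize}
\item With probability $k>0$ there is a fight, and all four individuals adopt the majority species. A tie goes to $B$ with probability $q=(1+\beta)/2$, where $\beta\in[0,1]$.
\item The individuals are shuffled among the slots, by a uniform rotation if $d=2$ and by a uniform permutation if $d=1$.
\item Each individual moves to the site to which its slot points, and takes the same slot there.
\end{itemize}
Unless stated otherwise, each individual is initially $B$ with probability $b_0$, independently of the others.

We attach the random choices to the space-time points, so that all initial conditions are coupled. The dynamics is \emph{monotone}: adding $B$'s or raising $\beta$ can only produce more $B$'s. Influence travels at speed at most one. The parity of $x_1+\dots+x_d+t$ is conserved along trajectories. On $\Z^d$ and on even tori the system therefore splits into two independent \emph{classes}.

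Let $Q_r=[-r,r]^d\cap\Z^d$; its translates are the cubes of radius $r$. A set of sites is \emph{full} if it contains only $B$'s. A \emph{seed} is a finite set of $B$'s in a sea of $A$'s. We say that $B$ \emph{invades} if, for some $c>0$, $Q_{ct}$ is full at all large times $t$. Invasion of one class is defined in the same way. A \emph{killer geometry} is a seed that invades with positive probability.

Given a class, a set is \emph{held} at time $t$ if all its sites in that class send out only $B$'s at that step. The letters $c,C$ denote positive constants, which may depend on $\beta$ and on other fixed parameters.

One $B$ alone is killed at its first fight. Two are enough to build any cluster.

\begin{lemma}\label{pair}
Let $(d,k)\ne(2,1)$ and $r\ge1$. For each large $t$, two $B$'s on the origin fill their class in $Q_r$ at time $t$ with positive probability. For $k\le1/2$ this probability is at least $k^{C(r,t)}$.
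\end{lemma}

\begin{proof}
We prescribe finitely many random choices. Unless stated otherwise, all relevant sites fight and ties go to $B$. For $d=1$ this suffices.

For $d=2$, let the four $B$'s leaving the origin miss their next fight and move two to $(0,0)$ and two to $(1,1)$. The square $\{0,1\}^2$ is then held. A held rectangle with at least two rows and two columns stays held. To add a row, let one site just outside miss its fight and pass its $B$ along that row. The receiving site has two $B$'s and wins, and the victory spreads along the row.
\end{proof}

\section{Killer geometries}

\begin{theorem}\label{exist}
Let $0<\beta\le1$. There are $k_0(\beta)>0$ and $k_1(\beta)<1$ such that killer geometries exist in each of the following cases:
\begin{enumerate}
\item[(a)] $d=1$ or $2$, and $0<k<k_0(\beta)$;
\item[(b)] $d=1$ and $2/(2+3\beta)<k\le1$;
\item[(c)] $d=2$ and $k_1(\beta)<k<1$.
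\end{enumerate}
Whenever one exists, $B$ invades $\Z^d$ almost surely from every density $b_0>0$. There is none if $\beta=0$, nor if $d=2$ and $k=1$.
\end{theorem}

Suppose that a killer geometry exists. For some $c\in(0,1)$ it invades at speed $2c$ with positive probability. By spatial ergodicity, almost surely some translate of it does so. The same argument shows that, if $b_0>0$, some translate is present initially and invades. Moreover a large cube contains a successful translate, and the speed bound protects its centre at early times. Hence
\begin{equation}\label{big}
\Pr(\text{the seed }Q_R\text{ keeps }Q_{ct}\text{ full for all }t\ge0)\longrightarrow1\qquad(R\to\infty).
\end{equation}

For $\beta=0$, a fight can be realised by ignoring one random individual and following the majority of the other three. This rule commutes with the exchange of $A$ and $B$. By monotonicity, disjoint seeds then have disjoint sets of $B$'s at all times. They cannot both invade, so (\ref{big}) fails.

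For $d=2$ and $k=1$, a site outside a rectangle has at most one neighbour inside it. A rectangle containing the seed therefore contains all future victories of $B$. It remains to prove (a), (b) and (c).

\subsection{A finite criterion}

The following multiscale argument is in the spirit of \cite{bg}.

\begin{lemma}\label{crit}
There is an absolute constant $K$ with the following property. Let $a\ge2$ and $1\le R\le T\le aR$ be integers such that
\begin{equation}\label{test}
\Pr(\text{from the seed }Q_R,\ Q_{2R}\text{ is not full at time }T)\le a^{-K}.
\end{equation}
Then $Q_R$ invades with probability at least $1-1/a$. On a torus of side $L\ge5T$, the part of $Q_R$ in one class fills, with probability at least $1-1/a$, its whole class if $L$ is even and the whole torus if $L$ is odd.
\end{lemma}

\begin{proof}
Put $\ell_n=2^{n+3}a$, $R_0=\Delta_0=R$, $T_0=T$, and
\[
T_{n+1}=\ell_nT_n,\qquad R_{n+1}=2T_n,\qquad \Delta_{n+1}=(\ell_n-1)\Delta_n-T_n .
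\]
The ratio $\Delta_n/T_n$ drops by at most $2/\ell_n$ at each stage, so $T_n/(2a)\le\Delta_n\le T_n$. Let $p_n$ be the probability that the seed $Q_{R_n}$ fails to fill $Q_{R_n+\Delta_n}$ at time $T_n$.

An \emph{$n$-step} lasts $T_n$. It starts from a full $Q_r$ with $R_n\le r\le10T_{n+1}$, and succeeds if it fills $Q_{r+\Delta_n}$. The cube $Q_r$ is a union of at most $C\ell_n^4$ translates of $Q_{R_n}$, so the step fails with probability at most $C\ell_n^4p_n$. Even then $Q_{r-T_n}$ remains full.

Perform $\ell_n$ such steps from $Q_{R_{n+1}}$. If at most one fails, the radius gains at least $\Delta_{n+1}$. Thus $p_{n+1}\le(C\ell_n^5p_n)^2$, and
\[
2^{-n}\log p_n\le\log p_0+\sum_{j\ge0}2^{-j}\log(C\ell_j^5)\le-(K-K')\log a
\]
with $K'$ absolute.

Now start from $Q_R$. Use $0$-steps until the radius reaches $2T_1$, then $1$-steps until it reaches $2T_2$, and so on. At most $20a\ell_n$ steps of level $n$ are needed, even to reach $10T_{n+1}$. The probability of any failure is at most $\sum_nCa\ell_n^5p_n$, which is below $1/a$ for large $K$. Without failures the radius grows at rate at least $1/(2a)$, and during a step of level $n\ge1$ at least half of it is retained. This is invasion.

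For the torus, extend the random choices periodically to $\Z^d$. The events defining $p_n$ keep their probabilities as long as $5T_n\le L$. Stay at the last such level until the radius reaches $2L\le10T_{n+1}$. The two classes of $\Z^d$ do not interact, and for odd $L$ each of them projects onto the whole torus.
\end{proof}

Conversely, (\ref{big}) implies (\ref{test}) with $T=aR$, for every large $a$ and then every large $R$. The criterion is therefore necessary and sufficient. Its left side is a polynomial in $k$ and $\beta$, so the set of parameters with a killer geometry is open.

\subsection{Low aggressiveness}

Fix $\beta>0$ and let $k$ be small. Put
\[
\tau=\lceil1/k\rceil,\qquad h=\lceil k^{-1/2}\rceil,\qquad N=k^{-d/2}.
\]
An event is \emph{typical} if it fails with probability at most $e^{-cN}$. A union bound over a polynomial number in $1/k$ of such failures preserves this property.

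Let $n_t(x)$ be the fraction of $B$'s at $x$, let $\F_t$ be the history up to time $t$, and let $P$ average over nearest neighbours. Then $\E(n_{t+1}|\F_t)=P(n_t+k\rho(n_t))$, where $\rho$ takes the values $0,-\frac14,\frac\beta2,\frac14,0$ at $0,\frac14,\frac12,\frac34,1$. For four independent individuals of density $u$, the mean of $\rho$ is
\[
f(u)=u(1-u)\,[\,2u-1+3\beta u(1-u)\,].
\]
This function is negative on $(0,b_*)$ and positive on $(b_*,1)$ for some $b_*<1/2$. It satisfies $|f|\le2u(1-u)$ and $\int_0^1f=\beta/10$. For $\beta=1$, $b_*=(5-\sqrt{13})/6$ is the mean-field threshold $0.23$ of \cite{gcd}.

We compare $n_t$ with the monotone scheme $v_{t+1}=P(v_t+kf(v_t))$. If $v_0$ is a multiple of the indicator of $Q_r$ and $r\sqrt k$ converges, then $v_t(x)-u(kt,\sqrt k\,x)\to0$, where
\begin{equation}\label{pde}
\partial_su=\tfrac1{2d}\Delta u+f(u)
\end{equation}
with the limiting initial condition. The convergence is uniform in $x$ and for $kt$ in compact subsets of $(0,\infty)$. This follows from Duhamel's formula, the central limit theorem and Gronwall's lemma. We also use the standard bounds on the kernel $\pi_j$ of $P^j$:
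\begin{equation}\label{rw}
\pi_j(y)\le Cj^{-d/2}e^{-c|y|^2/j},\qquad
\sum_y|\pi_j(y)-\pi_j(y+z)|\le C|z|/\sqrt j ,
\end{equation}
the second for $z$ with even coordinate sum.

\begin{lemma}\label{walk}
Suppress the fights, and replace each shuffle by a uniform permutation with probability $\kappa$. Trace back for $m$ steps the four individuals found on a site. As $m\to\infty$, uniformly in $\kappa\in[0,1]$, the joint law of their origins is within $o(1)$ in total variation of that of four independent simple random walks ending in uniform slots.
\end{lemma}

\begin{proof}
After the first backward step each lineage is a simple random walk, and lineages on distinct sites step independently. Two lineages on one site separate with probability at least $2/3$. They then stay apart for $m$ steps with probability at least $c/\sqrt m$. The expected number of coincidences is thus $O(\sqrt m)$.

By the martingale central limit theorem, the four positions at time $(1-\gamma)m$ can be coupled with those of independent walks within distance $o(\sqrt m)$ in probability. The chance that two lineages meet in the remaining $\gamma m$ steps tends to zero when $m\to\infty$ and then $\gamma\to0$. Until they meet they move independently. The second bound in (\ref{rw}) now gives closeness in total variation.
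\end{proof}

\begin{lemma}\label{hydro}
Let the initial contents of distinct sites be independent, and let $v_0=\E n_0$. Fix $S,M,\delta>0$. For any cube $Q$ with radius between $k^{-1/2}$ and $Mk^{-1/2}$, the averages of $n_t$ and $v_t$ over $Q$ typically differ by at most $\delta$ for all $t\le S\tau$. The constant $c$ does not depend on the initial law.
\end{lemma}

\begin{proof}
Centre $Q$ at the origin. Put $w(x)=e^{-\sqrt k|x|_1}$ and $\|g\|=N^{-1}\sum w|g|$. Since $Pw\le e^kw$, we have $\|P^jg\|\le e^{kj}\|g\|$. We choose a small $\delta'$, then a large $m$, and then let $k\to0$. For bounded $g$, the averages of $g$ and $P^mg$ over $Q$ differ by $O(m\sqrt k)$. It therefore suffices to bound $e_t=\|P^m(n_t-v_t)\|$. We have
\begin{align*}
n_t-v_t&=W_t+k\sum_{s<t}P^{t-s}\big(\rho(n_s)-f(v_s)\big),\\
W_t&=P^t(n_0-v_0)+\sum_{s<t}P^{t-s-1}\big(n_{s+1}-\E(n_{s+1}|\F_s)\big).
\end{align*}
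The first identity shows that $|W_t|\le C$.

\emph{The noise.} Let $\phi$ have finite support, with $|\phi|\le1$, and put $\psi=P^{t-s-1}\phi$. Consider the contribution of step $s$ to $\langle\phi,W_t\rangle=\sum\phi W_t$. The fights give independent centred terms, bounded by $1$, with total variance at most $k\sum\phi^2$. Given the fights, the shuffles give independent centred terms. The square of the one at $x$ is at most $2d\,[P\psi^2-(P\psi)^2](x)$. Summed over $x$ and $s$, these last bounds telescope to at most $2d\sum\phi^2$. The inequalities of Bernstein and Hoeffding, the latter applied also to the initial term, give
\begin{equation}\label{mgf}
\log\E e^{\langle\phi,W_t\rangle}\le C\sum\phi^2 .
\end{equation}

Tile the lattice by blocks of even side $\ell$, and split each block into two cells by parity. Let $\Pi$ average over cells. Take a union $V$ of blocks, with $|V|=O(N)$, whose complement has an indicator of norm at most $\delta'$. Let $\phi$ equal $\pm1$ on each cell of $V$ and $0$ elsewhere. Applying (\ref{mgf}) to a small multiple of $\phi$ gives $\Pr(\langle\phi,W_t\rangle>\delta'N)\le e^{-cN}$, with $c$ independent of $\ell$. There are $2^{2|V|/\ell^d}$ such functions. For large fixed $\ell$, it follows that typically $\|\Pi W_t\|\le C\delta'$. By (\ref{rw}), $|P^m(W_t-\Pi W_t)|\le C\ell/\sqrt m$. Hence typically $\|P^mW_t\|\le C\delta'$ if $m$ is large.

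\emph{The reaction.} For $s\ge m$ let $g_s=\rho(n_s)-\E(\rho(n_s)|\F_{s-m})$. Four lineages meet a fight within $m$ steps with probability at most $4km$. Lemma~\ref{walk} thus gives, for large $m$ and small $k$,
\[
|\E(\rho(n_s)|\F_{s-m})-f(P^mn_{s-m})|\le\delta' .
\]
Also $v_s=P^mv_{s-m}+O(km)$. Therefore
\[
\|\rho(n_s)-f(v_s)-g_s\|\le C\delta'+Ce_{s-m}.
\]

Given $\F_{s-m}$, the field $g_s$ is centred, and its values at distance above $2m$ are independent. By (\ref{rw}), the conditional mean of $\|P^jg_s\|$ is $o(1)$ for $j\ge\sqrt\tau$. Changing the random choices at one space-time point $(y,s')$ changes this norm by at most $C_mw(y)/N$. The squares of these bounds sum to at most $C_m/N$. By the bounded differences inequality, typically $\|P^jg_s\|\le\delta'$.

The terms with $s<m$ or $t-s<\sqrt\tau$ contribute $o(1)$ to $e_t$. So typically $e_t\le C\delta'+Ck\sum_{s<t}e_s$ for all $t\le S\tau$, with $C$ independent of $\delta'$ and $m$. Gronwall's lemma completes the proof.
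\end{proof}

Call a species \emph{$\delta$-rare} if its fraction is at most $\delta$ in every cube of radius $h$.

\begin{lemma}\label{rare}
There is $\delta_0>0$ such that the following holds for small $k$ and for either species. If it has $X_0<\infty$ members and is $\delta_0$-rare, it is still present at time $j\tau$ with probability at most $X_0(2^{-j}+e^{-cN})$.
\end{lemma}

\begin{proof}
Let $X_t$ be the number of members and $Y_t$ the number of pairs of members sharing a site. A victory requires such a pair, so
\[
\E X_{t+1}\le(1-k)\E X_t+4k\E Y_t .
\]

Consider the probability that two given slots both hold members after one step, given the present state. If they are fed by different sites, fights multiply it by at most $(1+k)^2$. If they are fed by the same site, it is at most $1-k$ times its value under the usual shuffle, plus $6k$ times its value under a uniform permutation. In both cases it is at most $1+5k$ times its value in the dynamics of Lemma~\ref{walk} with $\kappa=6k/(1+5k)$. Iterating and summing over sites, we get for $t\le\tau$
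\[
\E Y_t\le CX_0\max\Pr(y+Z_t\in D).
\]
Here $D$ is the set of sites initially occupied by members, and $Z_t$ is the displacement between the origins of two lineages traced back from one site. The maximum is over sites $y$ and pairs of slots.

Suppose the species is $\delta_1$-rare. For $t\ge\gamma\tau$, Lemma~\ref{walk} and (\ref{rw}) bound the maximum by $o(1)+C_\gamma\delta_1$. Choosing $\gamma$ and then $\delta_1$ small,
\begin{equation}\label{half}
\E X_\tau\le X_0\big(e^{-1}+C\gamma+C_\gamma\delta_1+o(1)\big)\le X_0/2 .
\end{equation}

Now suppose it is $\delta_0$-rare, and let $a_t$ be its density in the scheme, namely $v_t$ or $1-v_t$. For $t\le\tau$ we have $a_t\le e^4P^ta_0$. So the cube averages of $a_t$ are at most $e^4\delta_0$, and $a_\tau\le C\delta_0$ pointwise. Choose $\delta_0$ so small that both bounds are below $\min(b_*,\delta_1/2)$. By comparison with spatially constant solutions, $\sup a_t$ then decreases, and is below $\delta_0/2$ at time $S\tau$ for some fixed integer $S$.

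By Lemma~\ref{hydro}, the species remains $\delta_1$-rare up to time $S\tau$, and is $\delta_0$-rare at that time. Only $X_0(C\tau)^d$ cubes are within its reach, so this fails with probability at most $X_0e^{-cN}$. Repeat the argument every $S\tau$ steps. By (\ref{half}), the expected population at time $j\tau$, on the event of no failure so far, is at most $2^{-j}X_0$. The total probability of failure is thus at most $2X_0e^{-cN}$. Decreasing $c$ gives the claim.
\end{proof}

Call a cube \emph{$\delta$-dense} if its fraction of $A$'s is at most $\delta$. We use the following theorem of Aronson and Weinberger \cite{aw}. Since $f$ is bistable and $\int_0^1f>0$, a solution of (\ref{pde}) that initially exceeds a constant $\alpha>b_*$ on a large enough ball tends to $1$ locally uniformly.

\begin{lemma}\label{dense}
There are $M$, $S$ and $\delta\le\delta_0$ with the following property for small $k$. Let $Q_r$ be $\delta$-dense, where $Mk^{-1/2}\le r\le2Mk^{-1/2}$.
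\begin{enumerate}
\item[(i)] Typically, at time $S\tau$, all cubes of radius at least $h$ inside $Q_{4r}$ are $\delta$-dense.
\item[(ii)] With probability tending to one as $k\to0$, $B$ invades $\Z^d$. Likewise it fills any torus of side $L\ge k^{-6}$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $Q_{r/2}$ we have
\[
1-v_\tau\le e^4P^\tau(1-v_0)\le CM^d\delta+CM^{-2}.
\]
Take $M$ large and then $\delta$ small, so that this is at most $1/4$ and the theorem just quoted applies with $\alpha=3/4$. For a suitable $S$, we then have $v_{S\tau}\ge1-\delta/2$ on $Q_{4r}$. Lemma~\ref{hydro} gives (i).

Put $R=\lceil k^{-3}\rceil$. Iterate (i) $4R$ times, applying it to all the dense translates of $Q_r$ obtained so far. Typically all cubes of radius $h$ in $Q_{4R}$ are then $\delta$-dense. Replace the $A$'s outside $Q_{3R}$ by $B$'s. This does not affect $Q_{2R}$ during the next $R$ steps, and it makes $A$ finite and $\delta_0$-rare. By Lemma~\ref{rare}, typically no $A$ is left after these $R$ steps.

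Thus $Q_{2R}$ is typically full at a fixed time $T$ with $R\le T=O(k^{-4})$. This applies in particular to the seed $Q_R$, so (\ref{test}) holds with $a=\lceil k^{-2}\rceil$. All these events involve only distances $O(k^{-4})$. Lemma~\ref{crit} now gives (ii).
\end{proof}

This proves Theorem~\ref{exist}(a).

\subsection{High aggressiveness}

\begin{proof}[Proof of Theorem~\ref{exist}(b)]
Individuals on the line travel in pairs. Turn every $B$ that travels with an $A$ into an $A$; this can only harm $B$. In one class, let $\alpha_t(x)\in\{0,1,2\}$ be the number of $AA$ pairs at $x$. A site with $\alpha=0$ or $2$ sends out what it received. A site with $\alpha=1$ sends out, symmetrically, a mean number of $AA$ pairs equal to
\[
2-2kq-\tfrac13(1-k)=1-g,\qquad g=k\beta-\tfrac23(1-k).
\]
The hypothesis says that $g>0$. Put
\[
\Phi_t=\sum_xe^{-\gamma|x|}\alpha_t(x),\qquad\Psi_t=\sum_{x:\,\alpha_t(x)=1}e^{-\gamma|x|}.
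\]
Then $\E(\Phi_{t+1}|\F_t)\le(\Phi_t-g\Psi_t)\cosh\gamma$.

Suppose $0<\Phi_t<e^{-\gamma}$, and let $x$ be a site nearest to the origin with $\alpha_t(x)>0$. Then $|x|\ge2$ and $\Phi_t\le Ce^{-\gamma|x|}/\gamma$. Either $\alpha_t(x)=1$, or the neighbour of $x$ towards the origin has $\alpha_{t+1}=1$. In both cases $\Psi_t+\Psi_{t+1}\ge e^{-\gamma|x|}$. For small fixed $\gamma$,
\[
\E(\Phi_{t+2}|\F_t)\le(\cosh^2\gamma-g\gamma/C)\Phi_t\le e^{-2c}\Phi_t .
\]
So $e^{ct}\Phi_t$, taken at even times and stopped when it reaches $e^{-\gamma}$, is a supermartingale. For the seed $Q_R$, its initial value tends to zero as $R\to\infty$. By the maximal inequality, with probability tending to one, $\Phi_t<e^{-ct}$ at all even times in both classes. This implies invasion.
\end{proof}

In the plane, $B$ can grow only when fights are missed, but missed fights also damage it. We show that a large droplet repairs the damage and keeps the gains.

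By monotonicity we may assume $\beta<1$. We work in one class, with
\[
\varepsilon=1-k,\qquad R=\lceil\varepsilon^{-1/10}\rceil,\qquad m=\lceil\sqrt R\,\rceil .
\]
A probability is \emph{negligible} if it is smaller than every power of $\varepsilon$. An \emph{octagon} is a rectangle inside $Q_{12R}$ with a triangle removed at each corner. The triangle consists of the sites at $\ell^1$-distance less than some $\ell\ge2$ from that corner; we call $\ell$ the \emph{cut}. What remains of the four sides are the \emph{faces}. A rectangle is \emph{trimmed} if all its cuts equal $m$.

\begin{lemma}\label{corner}
Suppose an octagon with faces of length at least $3m$ is held at time $0$. Suppose all sites of its rectangle fight during the next $t\le\varepsilon^{-2}$ steps. Except with negligible probability, the octagon with cuts increased by $m$ is held throughout these steps, and the trimmed rectangle is held at those of them after time $C_1R$. Here $C_1$ depends only on $\beta$.
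\end{lemma}

\begin{proof}
First consider one corner, namely the quadrant $x_1,x_2\ge0$ with cut $\ell$, all sites fighting. Put $j=x_1-x_2$ and $s=x_1+x_2$. The victories of $B$ at time $t$ form a set $\{s\ge H_t(j)\}$, where $H_t(j)\ge|j|$ and neighbouring heights differ by $0$ or $2$. If $H_t(j-1)\ne H_t(j+1)$, then $H_{t+1}(j)$ is their mean. If both equal $H$, then $H_{t+1}(j)$ is $H-1$ with probability $q$, and $H+1$ otherwise.

We use the exponential transform familiar from biased exclusion \cite{gartner,grs}. With $z=\sqrt{q/(1-q)}>1$ and $\mu=2\sqrt{q(1-q)}<1$, both cases give
\[
\E z^{H_{t+1}(j)}=\tfrac\mu2\big(\E z^{H_t(j-1)}+\E z^{H_t(j+1)}\big).
\]
The function $z^{|j|}$ is stationary for this recursion, except for a discrepancy $\beta$ at $j=0$. Hence
\[
\E z^{H_t(j)}-z^{|j|}\le\mu^tz^{\ell+1}+1/(1-\mu).
\]
By Markov's inequality, the site $(j,s)$ is lost to $A$ with probability at most $Cz^{-s}(\mu^tz^\ell+1)$. Sum this over all times and over $s\ge\ell+m$, and also over times after $C_1R$ and $s\ge m$. Both sums are negligible.

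Run the four corner processes with the same tie outcomes. As long as these bounds hold, the octagon process contains their intersection. Indeed, the neighbourhood of a site meets at most one enlarged triangle. If it meets one, the intersection agrees there with that corner process. If it meets none, the site has at least three held neighbours.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exist}(c)]
Start from $Q_R$. We maintain a rectangle lying between $Q_r$ and $Q_{r+1}$, with $R\le r\le10R$. A \emph{miss} is a missed fight of our class in $Q_{13R}$.

Divide time into cycles. A cycle starts with the trimmed rectangle held. It ends as soon as a miss has been followed by $(C_1+1)R$ steps without one. Fix $J=4K+6$. A cycle contains more than $J$ misses with probability at most $(C\varepsilon R^3)^J\le\varepsilon^{J/2}$. Otherwise it lasts at most $2/\varepsilon$ steps, except with negligible probability.

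\emph{A cycle with at most $J$ misses loses nothing.} Condition on the times and places of the misses; they are independent of the tie outcomes and shuffles. Put $w=\lceil R/(400J)\rceil$. Each miss comes within distance $2w$ of one of the points
\[
(b,r),\quad(r,b),\quad(-b,-r),\quad(-r,-b)
\]
for at most $4(4w+1)$ integers $b$. Some $b$ with $|b|\le r/10$ therefore avoids all the misses. Keep only the part of the rectangle with
\[
|x_1+x_2|\le r+b+w,\qquad|x_1-x_2|\le r-b+w .
\]
This is a held octagon, with faces of length about $2w$, and no miss occurs on its faces.

At a step with misses, its cuts grow by at most one. Indeed, every site of the reduced octagon either receives four $B$'s, or lies on a face, receives three and fights. Between such steps we apply Lemma~\ref{corner}. In total the cuts grow by at most $(J+1)(m+1)=o(w)$. So, except with negligible probability, $Q_{r/3}$ is held throughout, and the final stretch without misses restores the trimmed rectangle.

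\emph{A cycle adds a row on any chosen side with probability at least $cR^{-2}$.} With probability at least $cR^{-2}$, the cycle has exactly one miss, located just outside that side and within distance one of its midpoint. All sites of the rectangle then fight, so its cuts stay below $2m$ by Lemma~\ref{corner}. With probability at least $q/2$, the site of the miss passes a $B$ along the outer row and the receiving site wins.

From then on, an outer site above the face wins if both its neighbours in the row have just won, and wins with probability $q$ if one has. The winners thus contain an interval whose ends are independent random walks with outward drift $\beta$, until it vanishes. With probability at least $c$, this interval has length at least $\beta R/4$ after $\lfloor R/4\rfloor$ steps. It is then a face of a held octagon in the enlarged rectangle, and all faces of this octagon exceed $3m$. By Lemma~\ref{corner}, the trimmed enlarged rectangle is held at the end of the cycle.

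Enlarge the four sides in turn until $r=10R$. This takes $36R$ gains. They occur within $R^4$ cycles, except with a probability that is negligible apart from the excess misses already counted. Since $2R^4/\varepsilon=o(\varepsilon^{-2})$, the cube $Q_{2R}$ is full at time $T=\lceil\varepsilon^{-2}\rceil$. For the two classes together, the probability of failure is at most $2T\varepsilon^{J/2}$ plus a negligible term. This is below $T^{-K}$, so Lemma~\ref{crit} applies with $a=T$.
\end{proof}

\section{Finite size effects}

Let $p_A$ and $p_B$ be the probabilities that the torus ends up all $A$ and all $B$. For a seed $\sigma$ made of two individuals on $\Z^d$, let $\theta(\sigma)$ be the probability that $B$ never dies out. Define
\[
\lambda=\lambda(d,k,\beta)=\sum_\sigma\theta(\sigma),
\]
where the sum runs over unordered pairs up to translation.

Two individuals at distance $D$ in the maximum norm spend at least $\lceil D/2\rceil$ steps alone. The probability that any $B$ is left after these steps is at most
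\begin{equation}\label{far}
2(1-k)^{\lceil D/2\rceil}.
\end{equation}
Hence $\lambda<\infty$.

\begin{theorem}\label{poisson}
Fix $k\in(0,1]$ and $\beta\in[0,1]$. Let $L\to\infty$ with $b_0^2L^d\to s\in[0,\infty)$. Then $\liminf p_A\ge e^{-\lambda s}$. If a killer geometry exists, then $\lambda>0$, $p_A\to e^{-\lambda s}$, and
\[
p_B\longrightarrow\begin{cases}1-e^{-\lambda s}&\text{along odd }L,\\ (1-e^{-\lambda s/2})^2&\text{along even }L.\end{cases}
\]
In that case the density at which $p_B$ equals a given $p\in(0,1)$ satisfies
\[
b_c(L,p)\sim\sqrt{s_p/\lambda}\;L^{-d/2},
\]
where $s_p=-\log(1-p)$ for odd $L$ and $s_p=-2\log(1-\sqrt p)$ for even $L$.
\end{theorem}

\begin{proof}
Put $m=\lceil\log^2L\rceil$, and link initial $B$'s at distance at most $2m$. The expected number of connected triples is $O(L^db_0^3m^{2d})$, which tends to zero. With high probability the $B$'s therefore form singles and pairs that do not interact up to time $m$. All singles are dead by then, since $L^d(1-k)^m\to0$.

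For each pair of slots $\sigma$ at distance at most $2m$, let $I_\sigma$ indicate that both initially hold a $B$ and that this seed, evolving alone, is alive at time $m$. Each $I_\sigma$ is jointly independent of all but $O(m^{2d})$ of the others. Two distinct indicators both equal one with probability at most $b_0^3$. By the Chen--Stein theorem \cite{agg}, the family is within $O(L^dm^{3d}b_0^3)=o(1)$ in total variation of independent Poisson variables with the same means.

By (\ref{far}) and dominated convergence, the total mean tends to $\lambda s$. For even $L$ it is split equally between the classes, because pairs straddling the two classes behave as singles. If all $I_\sigma$ vanish, $A$ wins with high probability. This proves the first claim.

Now assume that a killer geometry exists. By Lemma~\ref{pair} and (\ref{big}), a site with two $B$'s invades its class with probability at least some $c>0$. So $\lambda>0$.

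We claim that a seed in one class almost surely either dies out or invades that class. If sites with two or more $B$'s occur at infinitely many times, L\'evy's zero--one law gives invasion. Otherwise the population is eventually bounded and made of isolated individuals. It then has a fixed chance of dying at each step, and so it dies.

Fix a large $a$, and take $R$ as in (\ref{test}). By the claim and dominated convergence, the expected number of pairs that are alive at time $m$ but have not filled their class in the surrounding cube of radius $R$ tends to zero. By Lemma~\ref{crit}, each such cube takes over with probability at least $1-1/a$. Let $L\to\infty$ and then $a\to\infty$. For odd $L$, $B$ wins asymptotically exactly when there is a surviving pair. For even $L$, it needs one in each class. The formula for $b_c$ follows by monotonicity in $b_0$.
\end{proof}

The first claim holds for all parameters. It shows that $b_c$ is never of smaller order than $L^{-d/2}$, so the exponent $0.54$ of \cite{gcd} cannot be asymptotic. For even $L$ there is also a third outcome, with limiting probability $2e^{-\lambda s/2}(1-e^{-\lambda s/2})$: each species takes one class, and the system becomes a blinking checkerboard.

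For $d=1$ and $k=1$ the constant is explicit. Only the six pairs that share a site contribute, and each wins its first fight with probability $q$. The number of winning sites then goes up by one with probability $q^2$ and down by one with probability $(1-q)^2$. It avoids zero with probability $\beta/q^2$. Hence $\lambda=12\beta/(1+\beta)$.

In the plane, a pair on one site dies unless one of five fights is missed. Together with (\ref{far}) this gives $\lambda=O(1-k)$ as $k\to1$. In large systems, too much aggressiveness therefore raises the critical density. This re-entrance was observed in \cite{gcd} only for a variable bias; it already occurs for a constant one.

Finally we determine how large a system must be before killer geometries matter.

\begin{theorem}\label{small}
Fix $\beta\in(0,1]$ and let $k\to0$.
\begin{enumerate}
\item[(a)] $\exp(-Ck^{-d/2})\le\lambda\le\exp(-ck^{-d/2})$.
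\item[(b)] Fix $0<b_0<b_*$. There are $c,C>0$ such that $p_A\to1$ if $k^{-6}\le L\le\exp(ck^{-d/2})$, and $p_B\to1$ if $L\ge\exp(Ck^{-d/2})$. If instead $b_0>b_*$, then $p_B\to1$ for all $L\ge k^{-6}$.
\item[(c)] For $d=1$ there is $y_*\in(0,\infty)$ with the following property. If $r\sqrt k\to y$, a seed of $r$ consecutive full sites invades with probability tending to one when $y>y_*$. It dies out with probability tending to one when $y<y_*$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) A pair is $\delta_0$-rare for small $k$, so Lemma~\ref{rare} gives $\theta(\sigma)\le2e^{-cN}$. Take the geometric mean of this bound and (\ref{far}), and sum over $\sigma$. This gives $\lambda\le Ck^{-d}e^{-cN/2}$, which is the upper bound.

For the lower bound we grow a droplet through a sequence of larger fight frequencies. Choose $k_*\le1/2$ such that both conclusions of Lemma~\ref{dense} have probability at least $1/2$ for frequencies up to $k_*$. Put $k_j=4^jk$, and let $J$ be the last index with $k_J\le k_*$. Put $r_j=2^{J-j}\lceil Mk_J^{-1/2}\rceil$. Then $r_j$ is admissible in Lemma~\ref{dense} for the frequency $k_j$, and $r_J$ is bounded.

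Suppose $Q_{r_j}$ is $\delta$-dense with $j\ge1$, and discard the $B$'s outside it. Under the frequency $k_j$, the cube $Q_{r_{j-1}}$ is $\delta$-dense after $S\lceil1/k_j\rceil$ steps with probability at least $1/2$. During this time the expected number of $B$'s is $O(k_j^{-d/2})$, since it grows by a factor at most $1+k_j$ per step. The frequency matters only at sites containing a $B$. Each of these contributes at most $k_j\log(k_j/k)$ per step to the relative entropy of the $k_j$-dynamics with respect to the $k$-dynamics. The total relative entropy is thus
\[
H_j\le Cjk_j^{-d/2}=Cj\,2^{-jd}N .
\]
By the entropy inequality, the same event has probability at least $\frac14e^{-2H_j}$ under the true frequency $k$.

By Lemma~\ref{pair}, two pairs, one in each class, fill $Q_{r_J}$ with probability at least $k^C$. Multiply over $j=J,\dots,1$ and apply Lemma~\ref{dense}(ii). Both pairs survive with probability at least
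\[
\tfrac12k^C4^{-J}\exp\Big(-CN\sum_jj2^{-jd}\Big)\ge e^{-C'N}.
\]
The classes are independent, so this probability is at most $\lambda^2$.

(b) Here $v_t$ is constant in space. If $b_0<b_*$, it falls below $\delta_0/2$ in a time $O(\tau)$. By Lemma~\ref{hydro}, $B$ is then $\delta_0$-rare, except with probability $L^de^{-cN}$. For each site, apply Lemma~\ref{rare} to the $B$'s within distance $k^{-3}$ of it. Typically the site contains no $B$ after a further $\lfloor k^{-3}\rfloor$ steps. A union bound over sites gives $p_A\to1$ when $\log L$ is at most a small multiple of $N$.

A cube of radius $\lceil Mk^{-1/2}\rceil$ is initially full with probability at least $e^{-C'N}$. If $\log L$ is at least a large multiple of $N$, one of the disjoint cubes of this size is full with high probability, and Lemma~\ref{dense}(ii) applies.

If $b_0>b_*$, then $v_t$ exceeds $1-\delta/2$ after a time $O(\tau)$. Lemmas~\ref{hydro} and~\ref{dense}(ii) apply again.

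(c) Zlato\v s \cite[Theorem 2]{zlatos} proved the following for Lipschitz bistable $f$ with $\int_0^1f>0$. There is $y_*>0$ such that the solution of (\ref{pde}) on the line, started from the indicator of an interval of length $y$, tends to $0$ uniformly if $y<y_*$, and to $1$ locally uniformly if $y>y_*$. We apply Lemma~\ref{hydro} at a large fixed multiple of $\tau$. In the first case $B$ is then typically $\delta_0$-rare with $O(\tau)$ members, and Lemma~\ref{rare} gives extinction. In the second case Lemma~\ref{dense}(ii) gives invasion.
\end{proof}

By (c), the cluster size needed to invade with probability $0.9$, or with any other fixed probability, satisfies $k\sim y_*^2r^{-2}$.

\section{Conclusion}

The victory of a sparse fitter minority is decided by pairs. Single individuals die, triples are too rare to matter, and the pairs that grow into killer geometries form a Poisson process. This gives the exponent $d/2$ and the exact shape of the probabilistic phase diagram. In the ranges of Theorem~\ref{exist} the critical density of the infinite system is zero, so the separation curve fitted to the planar simulations of \cite{gcd} reflects their finite size. When fights are rare, however, chance helps the minority only in exponentially large systems. A nucleus of size $k^{-1/2}$, prepared on purpose, works at once.

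We have not shown that killer geometries exist for every $k\in(0,1)$ and $\beta>0$, and the constants $k_0$ and $k_1$ are not explicit. For $\beta=1$ on the line, the remaining interval is $k_0\le k\le2/5$. At any such parameter value, a verification of the single inequality (\ref{test}) would give both the infinite-system conjecture and the finite size law.

\end{document}
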